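\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,array}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Dep}{\mathsf{dep}}

\title{The Solvability Threshold of Random Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random networks are considered in which each of $K$ receivers lacks $d+1$ of $m$ files and demands one of the files it lacks, and in which the shared link is one symbol too short to carry $d+1$ files.
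For each $d\ge3$ and each sufficiently large fixed file length, the threshold for solvability, over all codes and all alphabets, is shown to be $K=m^{\gamma_d}$, where $\gamma_d=d-\sqrt{2d}+O(1)$ is given explicitly.
Scalar linear solvability already ends at $K=m^{1+o(1)}$.
For every exponent between $1$ and $\gamma_d$, almost every network is solvable over all large alphabets, has no solution over any small alphabet, has no scalar linear solution over any commutative ring, and has only non-linear solutions over a set of alphabet sizes of density one.
The solutions come from a general theorem: a broadcast problem with no acyclic set of size $\alpha+1\le d+1$ has a vector linear code that beats erasure coding by a factor depending only on $\alpha$, regardless of the numbers of files and receivers.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, a \textit{network} is a finite directed acyclic multigraph in which certain nodes generate \textit{messages} and certain nodes, the \textit{receivers}, demand some of these messages.
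Each message is a symbol from a finite \textit{alphabet} $\A$ with $|\A|\ge2$.
A \textit{code} places on each edge one symbol, computed from the inputs of the edge's tail.
The code is a \textit{solution over $\A$} if every receiver can compute its demands from its inputs, and a network is \textit{solvable} if it has a solution over some alphabet.

A solution is \textit{linear} if $\A$ is a module over a ring and all edge functions and decoding functions are linear combinations with coefficients in that ring. We use two special cases. A network is
\begin{itemize}
\item[--] \textit{scalar linear solvable} over a finite ring $R$ with identity if it has a linear solution with $\A=R$,
\item[--] \textit{vector linear solvable} over a finite field $\F$ if, for some $k$, it has a linear solution with $\A=\F^k$ and $k\times k$ matrices as coefficients.
\end{itemize}

It is well known that a solvable network need not be scalar linear solvable. The standard examples are carefully designed, and it is less clear what happens in a typical network.
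Connelly and Zeger \cite{CZ} asked whether many, or most, solvable networks fail to be scalar or vector linear solvable.
We answer both forms of this question for a natural random model, and we locate the solvability threshold of the model.

\subsection{Previous work}

Every solvable multicast network is scalar linear solvable over large fields \cite{LYC}.
For general demands, M\'edard, Effros, Ho, and Karger \cite{MEHK} gave a network that is vector, but not scalar, linear solvable.
Dougherty, Freiling, and Zeger \cite{DFZ} gave a solvable network with no linear solution, and Connelly and Zeger \cite{CZ} constructed such networks with any prescribed composite minimum alphabet size.
Li \cite{Li} proved that solvability is undecidable.

The networks studied here describe broadcasting with side information, also called index coding \cite{BK,BBJK}, in the version of \cite{AHLSW} where several receivers may demand the same file.
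Effros, El Rouayheb, and Langberg \cite{EEL} showed that every network coding problem reduces to one of this kind.
Two bounds are classical. If each receiver lacks at most $d+1$ files, then an erasure code of rate $d+1$ suffices \cite{BK}. If there is an acyclic set of $s$ files (see Section~\ref{sec:acyclic}), then every code has rate at least $s$ \cite{BBJK}.
Lubetzky and Stav \cite{LS} and Blasiak, Kleinberg, and Lubetzky \cite{BKL} constructed instances on which scalar and vector linear codes, respectively, are polynomially far from optimal.

For random instances, the published results mainly concern scalar linear codes with one receiver per file.
Following \cite{LS,HL}, Golovnev, Regev, and Weinstein \cite{GRW} showed by counting that, on dense random graphs, such codes over fields of polynomial size improve on clique covering by at most a constant factor.
Counting arguments give no information once the alphabet may be arbitrarily large. Our results show that, in the model below, the conclusion suggested by counting is in fact false.

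Several earlier ideas enter our construction.
Applebaum, Arkis, Raykov, and Vasudevan \cite{AARV} and Applebaum and Arkis \cite{AA} showed that very long secrets defeat counting bounds in conditional disclosure of secrets and in secret sharing for uniform hypergraphs. These results are the closest precursors of Section~\ref{sec:block}.
That a cycle with group labels is dependent precisely when the product of its labels is trivial is the basic fact about gain graphs \cite{Zas}; matrix labels were used in \cite{BBPT}.
The use of iterated commutators to compute a product is familiar from Barrington's theorem \cite{Bar}.
We view index coding as interference alignment, as in \cite{MCJ}, and our last step compresses the broadcast to the dimension seen by one receiver, as in \cite{SDL}.
Our lower bounds use Nelson's bound on zero patterns \cite{Nel} and a Fourier argument in the manner of Delsarte \cite{Del}.

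\subsection{Our contributions}

Our random network has $m$ files of $\ell$ messages each, and $K$ independent receivers.
Each receiver lacks $d+1$ uniformly chosen files, knows the others, and demands a uniformly chosen file among those it lacks.
All receivers hear a common link that carries $(d+1)\ell-1$ symbols, which is one fewer than erasure coding needs.
The integers $d\ge3$ and $\ell\ge(50d)^d$ are fixed, and $m\to\infty$. Define
\begin{equation}\label{eq:gamma}
\gamma_d=\max_{w\in\{1,\dots,d+1\}}\left(d+1-\frac{w-1}{2}-\frac{d+1}{w}\right)=d-\sqrt{2d}+O(1).
\end{equation}
The main result is Theorem~\ref{thm:main}, which is summarized in Table~\ref{tab:summary}.
There are $\Theta(m^{d+1})$ possible receivers, so for large $d$ the interval between the two thresholds contains almost all of the possible exponents.

\begin{table}[ht]
\small\centering
\begin{tabular}{|l|p{10.2cm}|}
\hline
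\textbf{Number of receivers} & \textbf{Property of almost every network}\\ \hline
$K/m\to0$ & Scalar linear solvable over every finite field.\\ \hline
$K/(m\ln m)\to\infty$ & Not scalar linear solvable over any commutative ring.\\ \hline
$K\ge m^{1+\epsilon}$ & Not solvable over any alphabet smaller than a fixed power of $m$.\\ \hline
$K/m^{\gamma_d}\to0$ & Solvable over every sufficiently large alphabet, and vector linear solvable over every finite field.\\ \hline
$K/m^{\gamma_d}\to\infty$ & Not solvable over any alphabet.\\ \hline
\end{tabular}
\caption{Solvability of the random network (Theorem~\ref{thm:main}).}\label{tab:summary}
\end{table}

The existence of these solutions is contrary to a parameter count.
A linear encoder of dimension $k$ has $O(mk^2)$ coefficients, while the receivers impose $\Omega(Kk^2)$ conditions on it.
The system is overdetermined by a factor of order $K/m$ in every dimension, and this factor may be nearly as large as $m^{\gamma_d-1}$.

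The solutions are supplied by Theorem~\ref{thm:gap}, which involves no randomness.
It shows that every instance with no acyclic set of size $\alpha+1\le d+1$ has a linear code of rate at most $\left(1-(50\alpha)^{-\alpha}\right)(d+1)$.
Hence erasure coding is either exactly optimal or can be beaten by an amount that does not depend on the size of the instance.
Theorem~\ref{thm:char} deduces a characterization of the solvable networks in our class, which can be tested in polynomial time.
Theorem~\ref{thm:growing} gives a constant-factor gap between scalar and vector linear codes on almost all instances when $d$ grows as a power of $m$.

We point out the limits of these results.
The rate improvement is small and the vector dimension is very large.
We do not obtain networks without vector linear solutions; we prove that our class contains no solvable network of that kind.
The case of random graphs, with one receiver per file, remains open.

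Section~\ref{sec:acyclic} treats the combinatorial obstruction to solvability, and Section~\ref{sec:block} constructs the building block for our codes.
Section~\ref{sec:solv} assembles the codes, Section~\ref{sec:random} studies random networks, and Section~\ref{sec:open} lists open questions.
Theorems are proved where they are stated, and the proofs of lemmas are collected in the Appendix.

\subsection{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and call its elements \textit{files}.

\begin{definition}
A \textit{receiver} is a pair $(j,I)$ with $j\in[m]$ and $I\subseteq[m]\setminus\{j\}$. It \textit{demands} file $j$, \textit{lacks} the files in $I\cup\{j\}$, and \textit{knows} all other files.
An \textit{instance} $\Rec$ is a list of $K\ge1$ receivers. It has \textit{order at most $d$} if $|I|\le d$ for each of them.
\end{definition}

\begin{definition}
A \textit{$(k,n)$ broadcast code} for $\Rec$ over $\A$ is a map $f:(\A^k)^m\to\A^n$ such that, for each receiver $(j,I)$, the value $x_j$ is a function of $f(x)$ and $(x_v)_{v\notin I\cup\{j\}}$.
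Its \textit{rate} is $n/k$, and $\beta(\Rec)$ denotes the infimum of the rates of all broadcast codes over all alphabets.
The code is \textit{linear} if $\A$ is a field and $f$ is linear, in which case the decoding functions may also be taken to be linear.
\end{definition}

\begin{definition}
The network $\Net(\Rec,\ell,r)$ has, for each file, a source node that generates $\ell$ messages and has $\ell$ parallel edges to a node $u$.
There are $r$ parallel edges from $u$ to a node $u'$.
For each $(j,I)$ in $\Rec$ there is a receiver node that demands the messages of source $j$. It has $r$ parallel edges from $u'$, and $\ell$ parallel edges from the source of each file it knows.
\end{definition}

The following lemma translates between networks and broadcast codes.

\begin{lemma}\label{lem:translate}
Let $\Net=\Net(\Rec,\ell,r)$.
\begin{itemize}
\item[(a)] $\Net$ is solvable over $\A$ if and only if $\Rec$ has an $(\ell,r)$ broadcast code over $\A$.
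\item[(b)] If $\Rec$ has a linear broadcast code of rate at most $r/\ell$ over a finite field $\F$, then $\Net$ is vector linear solvable over every subfield of $\F$.
\item[(c)] If $\beta(\Rec)<r/\ell$, then $\Net$ is solvable over every sufficiently large alphabet.
\item[(d)] If $\Net$ is scalar linear solvable over a commutative ring, then $\Rec$ has a linear $(\ell,r)$ broadcast code over some field.
\item[(e)] Suppose $\Net$ has a linear solution over $\A$, and the prime $p$ has exponent $e\ge1$ in $|\A|$. Then $\Rec$ has a linear $(e'\ell,e'r)$ broadcast code over $\mathrm{GF}(p)$ for some $e'\in[e]$.
\end{itemize}
\end{lemma}

\section{Acyclic sets and stopping sets}\label{sec:acyclic}

\begin{definition}
A set of files is \textit{acyclic} if it can be ordered as $j_1,\dots,j_s$ so that, for each $t\in[s]$, there is a receiver $(j_t,I)$ with $\{j_1,\dots,j_{t-1}\}\subseteq I$.
A nonempty set $T$ of files is a \textit{stopping set} if no receiver $(j,I)$ satisfies $j\in T\subseteq I\cup\{j\}$.
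\end{definition}

Both parts of the next lemma are standard. Part (a) is the bound of \cite{BBJK}.

\begin{lemma}\label{lem:acyclic}
\begin{itemize}
\item[(a)] If $\Rec$ has an acyclic set of size $s$, then $\beta(\Rec)\ge s$.
\item[(b)] A set of files is acyclic if and only if it contains no stopping set.
\end{itemize}
\end{lemma}

\begin{example}
Let $m=6$, and take all receivers $(j,I)$ for which $j$ lies in one of the triples $\{1,2,3\}$ and $\{4,5,6\}$ and $I$ is a pair from the other triple.
Each pair inside a triple is a stopping set, so no acyclic set has size $3$. Sending the sum of each triple gives a code of rate $2$.
If the receiver $(1,\{2,4\})$ is added, then the ordering $2,1,4$ gives an acyclic set, and no rate below $3$ is possible.
\end{example}

When acyclic sets are small, the interfering files of a receiver contain many stopping sets.

\begin{lemma}\label{lem:many}
Let $\alpha\ge2$. Suppose that every file is demanded by some receiver and that there is no acyclic set of size $\alpha+1$.
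Then for each receiver $(j,I)$ with $|I|\ge\alpha$, there is a $t\in\{2,\dots,\alpha\}$ such that $I$ contains at least $2^{-\alpha}\binom{|I|}{t}$ stopping sets of size $t$.
\end{lemma}

\section{Linear maps with prescribed dependencies}\label{sec:block}

A linear encoder has the form $x\mapsto\sum_v\phi_v(x_v)$, for linear maps $\phi_v:X_v\to Y$.
For $S\subseteq[m]$, its space of \textit{dependencies on $S$} is
\[
\Dep(S)=\Big\{(x_v)_{v\in S}\;:\;\sum_{v\in S}\phi_v(x_v)=0\Big\}.
\]
A receiver $(j,I)$ can decode exactly when every dependency on $I\cup\{j\}$ has $x_j=0$.
All other dependencies are useful, since they lower the dimension of the signal that the receiver has to resolve.

A dependency supported on a stopping set harms no receiver.
We could give each stopping set its own portion of the files involved, but a file may lie in a great many stopping sets, and the resulting gain would vanish as $m\to\infty$.
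In this section we create all of these dependencies at once. Each has a relative dimension that is independent of $m$, and no unwanted dependency appears on any small set.

Throughout the section, $\F$ is a finite field with $|\F|\ge\max(m,3)$, and $D$ is a positive integer.
Fix $\omega\in\F\setminus\{0,1\}$, let $a$ be its multiplicative order, and let $E$ be the space of functions from $\Z_a^m$ to $\F$.

\subsection{A word that tests membership in a hypergraph}

For $t\ge2$, define words in the letters $z_1,\dots,z_t$ by
\[
W_t=z_t,\qquad W_i=z_i\,W_{i+1}\,z_i^{-1}\,W_{i+1}^{-1}\quad(i=t-1,\dots,1),\qquad W=W_1 .
\]
Counting inverses, $z_i$ occurs $2^i$ times in $W$ when $i<t$, and $z_t$ occurs $2^{t-1}$ times. Thus each letter occurs at least once and at most $2^{t-1}$ times.

Given a coloring $\chi:[m]\to[t]$, we call a set \textit{rainbow} if it has exactly one element of each color.

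\begin{lemma}\label{lem:word}
Let $t\ge2$, let $\Hyp$ be any family of $t$-subsets of $[m]$, and let $\chi:[m]\to[t]$.
There exist invertible linear maps $g_1,\dots,g_m$ of $E$ such that, whenever $\chi(v_i)=i$ for all $i\in[t]$,
\[
W(g_{v_1},\dots,g_{v_t})=
\begin{cases}
\mathrm{Id}&\text{if }\{v_1,\dots,v_t\}\in\Hyp,\\
\omega\cdot\mathrm{Id}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{example}
For $t=2$ and $\omega=-1$, we have $W=z_1z_2z_1^{-1}z_2^{-1}$.
Lemma~\ref{lem:word} is then the familiar fact that tensor products of Pauli matrices can be made to commute or anticommute according to any bipartite graph.
\end{example}

\subsection{The building block}

We arrange the maps of Lemma~\ref{lem:word} around a cycle, in the order given by $W$.
For a rainbow set, the cycle carries a dependency if and only if the set belongs to $\Hyp$.
A tensor product of Vandermonde vectors then keeps the different rainbow sets from interacting.

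\begin{lemma}\label{lem:block}
Let $t$, $\Hyp$, and $\chi$ be as in Lemma~\ref{lem:word}.
There exist linear maps $\phi_v:X_v\to Y$, with $\dim X_v=(2D)^{t-1}\dim E$ for all $v\in[m]$, such that the following hold whenever $|S|\le D$:
\begin{itemize}
\item[(a)] $\dim\Dep(S)$ equals $\dim E$ times the number of rainbow sets $T\in\Hyp$ with $T\subseteq S$,
\item[(b)] if $v\in S$ lies in no such $T$, then every dependency on $S$ has $x_v=0$.
\end{itemize}
\end{lemma}

Taking direct sums removes the coloring and allows sets of different sizes.

\begin{lemma}\label{lem:sum}
Let $\alpha\ge2$, and let $\Hyp$ be any family of subsets of $[m]$ whose sizes lie in $\{2,\dots,\alpha\}$.
There exist $k\ge1$ and linear maps $\phi_v:\F^k\to Y$ such that the following hold whenever $|S|\le D$:
\begin{itemize}
\item[(a)] $\displaystyle \dim\Dep(S)=k\sum_{T\in\Hyp,\;T\subseteq S}\mu_{|T|}$, \ where \ $\displaystyle\mu_t=\frac{t!}{(\alpha-1)\,t^t\,(2D)^{t-1}}$,
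\item[(b)] if $v\in S$ lies in no $T\in\Hyp$ with $T\subseteq S$, then every dependency on $S$ has $x_v=0$.
\end{itemize}
\end{lemma}

The numbers $\mu_t$ depend on neither $m$ nor $\Hyp$.

\section{The network $\Net(\Rec,\ell,r)$}\label{sec:solv}

\subsection{Broadcast rate of $\Rec$}

For $\alpha\ge2$, let $\theta(\alpha)=(50\alpha)^{-\alpha}$.

\begin{theorem}\label{thm:gap}
Let $2\le\alpha\le d$, and let $\Rec$ be an instance of order at most $d$ with no acyclic set of size $\alpha+1$.
Over every finite field $\F$ with $|\F|>\max(m,K+1)$, there is a linear broadcast code for $\Rec$ of rate at most
\[
(1-\theta(\alpha))\,(d+1).
\]
\end{theorem}

\begin{proof}
The encoder may ignore the files that nobody demands, and deleting them does not change the acyclic sets. So assume that every file is demanded.

Put $D=d+1$ and $\theta=\theta(\alpha)$, and apply Lemma~\ref{lem:sum} to the family $\Hyp$ of all stopping sets of sizes $2,\dots,\alpha$.
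Fix a receiver $(j,I)$, let $S=I\cup\{j\}$, and let $Y_S=\sum_{v\in S}\phi_v(\F^k)$.
By definition, no stopping set $T$ satisfies $j\in T\subseteq S$. Hence, by Lemma~\ref{lem:sum}(b),
\begin{equation}\label{eq:decode}
x_j\text{ is determined by }\sum_{v\in S}\phi_v(x_v).
\end{equation}

We claim that
\begin{equation}\label{eq:dim}
\dim Y_S\le(1-\theta)Dk .
\end{equation}
This is clear if $|S|\le(1-\theta)D$.
Otherwise, since $\theta\le1/(\alpha+1)$ and $D\ge\alpha+1$, we have $|S|>\alpha$ and $|S|>2D/3$.
Therefore $|I|\ge\alpha$ and $|I|\ge2|S|/3\ge D/3$.
With $t$ as in Lemma~\ref{lem:many},
\begin{align*}
\frac{\dim\Dep(S)}{k}
&\ge 2^{-\alpha}\binom{|I|}{t}\frac{t!}{\alpha\,t^t\,(2D)^{t-1}}
&&[\text{from Lemmas~\ref{lem:many} and \ref{lem:sum}(a)}]\\
&\ge \frac{2D}{\alpha\,2^{\alpha}}\left(\frac{|I|}{2etD}\right)^t
&&\left[\text{from }\tbinom{|I|}{t}\ge(|I|/t)^t\text{ and }t!\ge(t/e)^t\right]\\
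&\ge \frac{2D}{\alpha}\,(12e\alpha)^{-\alpha}
&&[\text{from }|I|\ge D/3\text{ and }t\le\alpha]\\
&\ge \theta D
&&[\text{from }(50/(12e))^\alpha\ge(3/2)^\alpha\ge\alpha/2].
\end{align*}
Since $\dim Y_S=|S|\,k-\dim\Dep(S)$, this proves \eqref{eq:dim}.

Let $n=\lfloor(1-\theta)Dk\rfloor$, and let $\Pi:Y\to\F^n$ be a uniformly random linear map.
By \eqref{eq:dim}, the space $Y_S$ has fewer than $|\F|^n/(|\F|-1)$ one-dimensional subspaces, and $\Pi$ annihilates each of them with probability $|\F|^{-n}$.
So $\Pi$ fails to be injective on $Y_S$ with probability less than $1/(|\F|-1)<1/K$.
Thus some $\Pi$ is injective on the spaces $Y_S$ of all $K$ receivers.

Broadcast $\Pi\left(\sum_v\phi_v(x_v)\right)$.
Each receiver subtracts the contributions of the files it knows, inverts $\Pi$ on $Y_S$, and obtains $x_j$ by \eqref{eq:decode}.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $d\ge2$, and let $\Rec$ have order at most $d$.
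If $\Rec$ has an acyclic set of size $d+1$, then $\beta(\Rec)=d+1$. Otherwise $\beta(\Rec)\le(1-\theta(d))(d+1)$.
\end{corollary}

\begin{proof}
Over a field with distinct elements $\lambda_1,\dots,\lambda_m$, the sums $\sum_v\lambda_v^ix_v$ for $0\le i\le d$ form a broadcast code of rate $d+1$.
The rest follows from Lemma~\ref{lem:acyclic}(a) and from Theorem~\ref{thm:gap} with $\alpha=d$.
\end{proof}

\subsection{Solvability conditions of $\Net(\Rec,\ell,r)$}

\begin{theorem}\label{thm:char}
Let $d\ge2$, $\ell\ge(50d)^d$, and $r=(d+1)\ell-1$, and let $\Rec$ have order at most $d$. The following are equivalent:
\begin{enumerate}
\item $\Net(\Rec,\ell,r)$ is solvable,
\item $\Rec$ has no acyclic set of size $d+1$,
\item $\Net(\Rec,\ell,r)$ is vector linear solvable over every finite field,
\item $\Net(\Rec,\ell,r)$ is solvable over every sufficiently large alphabet.
\end{enumerate}
\end{theorem}

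\begin{proof}
Since $r/\ell<d+1$, Lemmas~\ref{lem:translate}(a) and \ref{lem:acyclic}(a) show that 1 implies 2.
Assume 2. Every finite field has an extension to which Theorem~\ref{thm:gap} applies with $\alpha=d$.
The resulting rate is less than $r/\ell$, because $\theta(d)(d+1)\ell>1$.
Parts (b) and (c) of Lemma~\ref{lem:translate} now give 3 and 4. Each of these implies 1.
\end{proof}

\begin{remark}
Condition 2 can be tested in polynomial time.
An acyclic set of size $d+1$ must equal $I\cup\{j\}$ for some receiver, so there are at most $K$ candidates.
By Lemma~\ref{lem:acyclic}(b), a candidate $S$ is acyclic if and only if it is emptied by repeatedly deleting any $j\in S$ for which some receiver $(j,I)$ has $S\subseteq I\cup\{j\}$.
\end{remark}

\section{Random networks}\label{sec:random}

For $2\le d<m$, let $\Rec(m,K,d)$ be a list of $K$ independent receivers, each uniformly distributed over the pairs $(j,I)$ with $|I|=d$.
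An event holds \textit{with high probability} if its probability tends to $1$ as $m\to\infty$.

\subsection{Acyclic sets in $\Rec(m,K,d)$}

\begin{lemma}\label{lem:threshold}
\begin{itemize}
\item[(a)] If $d$ is fixed and $K/m^{\gamma_d}\to0$, then with high probability $\Rec(m,K,d)$ has no acyclic set of size $d+1$.
\item[(b)] If $d$ is fixed and $K/m^{\gamma_d}\to\infty$, then with high probability it has one.
\item[(c)] Let $\epsilon,\gamma>0$ and an integer $\alpha>2\gamma/\epsilon$ be fixed. If $d\le m^{1-\epsilon}$ and $K\le m^\gamma$, then with high probability there is no acyclic set of size $\alpha+1$.
\end{itemize}
\end{lemma}

\subsection{Linear codes of small dimension}

\begin{lemma}\label{lem:sparse}
If $d$ is fixed and $K/m\to0$, then with high probability $\Rec(m,K,d)$ has a linear $(1,2)$ broadcast code over every field.
\end{lemma}

The next bound covers all fields simultaneously, so the field may depend on the instance.

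\begin{lemma}\label{lem:linear}
Let $k\ge1$ and $0<\delta<1$. The probability that $\Rec(m,K,d)$ has, over some field, a linear $(k,n)$ broadcast code with $n\le(1-\delta)(d+1)k$ is at most
\[
\exp\left(4(d+1)^2k^3\,m\ln(mk)-\delta K\right).
\]
\end{lemma}

\subsection{Arbitrary codes over small alphabets}

There are far too many non-linear encoders for a union bound.
We instead express decodability as a linear identity for the Fourier spectrum of the encoder, after which a union bound over the subsets of $[m]$ is enough.

\begin{lemma}\label{lem:small}
Let $\eta=2\sqrt{m/K}+(d+1)^2/m$. With probability at least $1-2^{m+1}e^{-2m}$, every $(k,n)$ broadcast code for $\Rec(m,K,d)$ over an alphabet $\A$ with $|\A|^{k(d+1)}\le1/(4\eta)$ has $n\ge(d+1)k$.
\end{lemma}

\subsection{The two thresholds}

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $\ell\ge(50d)^d$, let $\gamma_d$ be given by \eqref{eq:gamma}, and let
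\[
\Net=\Net\big(\Rec(m,K,d),\;\ell,\;(d+1)\ell-1\big).
\]
Each of the following holds with high probability.
\begin{enumerate}
\item If $K/m^{\gamma_d}\to\infty$, then $\Net$ is not solvable over any alphabet.
\item If $K/m^{\gamma_d}\to0$, then $\Net$ is solvable over every sufficiently large alphabet and is vector linear solvable over every finite field.
\item If $K/m\to0$, then $\Net$ is scalar linear solvable over every finite field.
\item If $K/(m\ln m)\to\infty$, then $\Net$ is not scalar linear solvable over any commutative ring, and it has no linear solution over any module whose size has a prime factor of exponent $1$.
\item If $K\ge m^{1+\epsilon}$ for a fixed $\epsilon\in(0,1]$, then $\Net$ is not solvable over any alphabet of size at most $m^{\epsilon/(3\ell(d+1))}$, and it has no linear solution over any module whose size has a prime factor of exponent at most $m^{\epsilon/4}$.
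\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 2 follow from Theorem~\ref{thm:char} and Lemma~\ref{lem:threshold}.
For part 3, use $\ell$ copies of the code in Lemma~\ref{lem:sparse}, noting that $2\ell\le(d+1)\ell-1$.

Let $\delta=1/((d+1)\ell)$. For each $b\ge1$, Lemma~\ref{lem:linear} with $k=b\ell$ shows that a linear $\big(b\ell,\;b((d+1)\ell-1)\big)$ broadcast code exists over some field with probability at most
\begin{equation}\label{eq:union}
\exp\left(4(d+1)^2\ell^3b^3\,m\ln(mb\ell)-\delta K\right).
\end{equation}
Under the hypothesis of part 4, this tends to $0$ for $b=1$. Parts (d) and (e) of Lemma~\ref{lem:translate} then give part 4.

Under the hypothesis of part 5, the sum of \eqref{eq:union} over all $b\le m^{\epsilon/4}$ tends to $0$, and Lemma~\ref{lem:translate}(e) gives the statement about modules.
Finally, in Lemma~\ref{lem:small} we have $\eta=O(m^{-\epsilon/2})$, while an alphabet of the stated size has $|\A|^{\ell(d+1)}\le m^{\epsilon/3}$.
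So Lemma~\ref{lem:small} with $k=\ell$, together with Lemma~\ref{lem:translate}(a), gives the statement about small alphabets.
\end{proof}

Taking $w=3$ in \eqref{eq:gamma} shows that $\gamma_d\ge5/3$ for $d\ge3$. The range of $\gamma$ in the following corollary is therefore nonempty.

\begin{corollary}\label{cor:most}
Let $d$ and $\ell$ be as in Theorem~\ref{thm:main}, fix $\gamma\in(1,\gamma_d)$, and let $K=\lfloor m^\gamma\rfloor$. Among the networks in Theorem~\ref{thm:main}:
\begin{itemize}
\item[(a)] almost all are solvable, and every solvable one is vector linear solvable,
\item[(b)] almost all of the solvable ones have no scalar linear solution over any commutative ring,
\item[(c)] for almost all of the solvable ones, the set of alphabet sizes that admit a solution but no linear solution has density $1$ and contains all sufficiently large primes.
\end{itemize}
\end{corollary}

\begin{proof}
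Combine Theorem~\ref{thm:char} with parts 2 and 4 of Theorem~\ref{thm:main}.
For (c), an integer with no prime factor of exponent $1$ is a square times a cube, and there are only $O(\sqrt{x})$ such integers up to $x$.
\end{proof}

\begin{example}
We have $\gamma_3=5/3$, $\gamma_7=9/2$, and $\gamma_{49}=81/2$.
When each receiver lacks $50$ files, scalar linear codes stop working after roughly $m$ random receivers, whereas the network remains solvable with up to $o(m^{40.5})$ receivers.
\end{example}

The improvement in Theorem~\ref{thm:gap} does not deteriorate as $d$ grows. This gives a gap in rate for polynomial choices of the parameters.

\begin{theorem}\label{thm:growing}
Fix $\epsilon\in(0,1)$ and $\gamma>1$, and let $\alpha=\lfloor2\gamma/\epsilon\rfloor+1$.
Suppose $\alpha\le d\le m^{1-\epsilon}$, $K\le m^\gamma$, and $K/(d^2m\ln m)\to\infty$.
Then, with high probability, every linear $(1,n)$ broadcast code for $\Rec(m,K,d)$ over every field has $n\ge(1-o(1))(d+1)$, while some linear broadcast code has rate at most $(1-\theta(\alpha))(d+1)$.
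\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:linear} with $k=1$ and $\delta=\sqrt{d^2m\ln m/K}$.
The second follows from Lemma~\ref{lem:threshold}(c) and Theorem~\ref{thm:gap}.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item For each fixed $\alpha$, does every instance of order at most $d$ with no acyclic set of size $\alpha+1$ have broadcast rate $o(d)$?

\item We have determined when $\beta(\Rec(m,K,d))$ reaches its largest possible value. What is its limiting behavior for $K=m^\gamma$ with $1<\gamma<\gamma_d$? Is there an exponent at which non-linear codes beat all vector linear codes on almost all instances?

\item Between the two thresholds, Theorem~\ref{thm:main} shows that the vector dimension must be at least a power of $m$, whereas our construction uses a dimension that is exponential in $m$. Which is closer to the truth? Can non-linear solutions use much smaller alphabets than linear ones?

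\item Can codes over large alphabets improve on clique covering by an unbounded factor for the random graphs of \cite{LS,GRW}?
\end{enumerate}

\appendix
\section{Appendix -- Proofs of Lemmas}

\subsection{Proofs of Lemmas in Section~\ref{sec:intro}}

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
(a) In a solution, let $f(x)$ be the $r$ symbols sent from $u$ to $u'$. The inputs of a receiver are functions of $f(x)$ and of the files it knows, so $f$ is a broadcast code.
Conversely, given $f$, let $u$ send $f(x)$, and let the sources and $u'$ forward what they have.

(b) Suppose the code has parameters $(k,n)$. Then $\ell$ copies of it, padded with zeros, form a linear $(k\ell,kr)$ code.
This gives a linear solution over $\F^k$, which is also a vector space over every subfield of $\F$.

(c) Take a $(k,n)$ code with $n\ell/k<r$ over an alphabet of size $b$. Given an alphabet $\A$ of size $q$, let $t=\lceil(\ell/k)\log_bq\rceil$.
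Embed $\A^\ell$ in the set of $b$-ary strings of length $kt$, and use $t$ copies of the code.
The broadcast takes at most $b^{nt}\le b^nq^{n\ell/k}$ values, which is at most $q^r$ for large $q$. Now apply (a).

(d) In a scalar linear solution over $R$, the encoder and decoders in (a) are $R$-linear.
They descend modulo a maximal ideal of $R$, as do the identities stating that decoding is correct.

(e) The encoder and decoders are homomorphisms of Abelian groups, so they descend in the same way to $\A/p\A$.
This is a vector space over $\mathrm{GF}(p)$ whose dimension $e'$ lies in $[e]$.
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:acyclic}}

\begin{proof}[Proof of Lemma~\ref{lem:acyclic}]
(a) Let $j_1,\dots,j_s$ be an acyclic ordering, and let $f$ be a $(k,n)$ code.
Suppose $x\ne x'$ agree outside $\{j_1,\dots,j_s\}$, and let $t$ be the largest index with $x_{j_t}\ne x'_{j_t}$.
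Some receiver demands $j_t$ and lacks $j_1,\dots,j_t$. The files it knows are the same in $x$ and $x'$, so $f(x)\ne f(x')$.
Hence $f$ takes at least $|\A|^{sk}$ values, and $n\ge sk$.

(b) If $T$ is a nonempty subset of an acyclic set, then the receiver associated with the last element of $T$ shows that $T$ is not a stopping set.
Conversely, suppose $S\ne\emptyset$ contains no stopping set. Then some receiver has $j\in S\subseteq I\cup\{j\}$.
By induction $S\setminus\{j\}$ has an acyclic ordering, and we append $j$ to it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
No $\alpha$-subset of $I$ is acyclic, since appending $j$ would give an acyclic set of size $\alpha+1$.
By Lemma~\ref{lem:acyclic}(b), each such subset contains a stopping set. No singleton is a stopping set, because every file is demanded.
Let $s_t$ be the number of stopping sets of size $t$ in $I$.
The expected number of stopping sets in a uniformly random $\alpha$-subset of $I$ is
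\[
\sum_{t=2}^{\alpha}\binom{\alpha}{t}\,s_t\Big/\binom{|I|}{t},
\]
and it is at least $1$. Since $\sum_t\binom{\alpha}{t}\le2^\alpha$, the lemma follows.
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:block}}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Let $\mathbf{e}_v\in\Z_a^m$ be the $v$th unit vector. For $P:\Z_a^m\to\Z_a$, let $M_P$ be the operator on $E$ of multiplication by $\omega^{P(y)}$, and let $(\Delta_vP)(y)=P(y+\mathbf{e}_v)-P(y)$.

If $\chi(v)<t$, define $(g_v\psi)(y)=\psi(y+\mathbf{e}_v)$. If $\chi(v)=t$, define $g_v=M_{P_v}$, where
\[
P_v(y)=\sum y_{u_1}y_{u_2}\cdots y_{u_{t-1}},
\]
and the sum runs over all $(u_1,\dots,u_{t-1})$ with $\chi(u_i)=i$ for each $i$ and $\{u_1,\dots,u_{t-1},v\}\notin\Hyp$.

For $\chi(v)<t$ and any $P$, we have $g_vM_Pg_v^{-1}M_P^{-1}=M_{\Delta_vP}$. Applying this $t-1$ times gives
\[
W(g_{v_1},\dots,g_{v_t})=M_{P},\qquad P=\Delta_{v_1}\cdots\Delta_{v_{t-1}}P_{v_t}.
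\]
Each monomial of $P_{v_t}$ has exactly one variable of each of the colors $1,\dots,t-1$.
The differences therefore send $y_{v_1}\cdots y_{v_{t-1}}$ to $1$ and every other such monomial to $0$.
So $P$ is the constant $0$ if $\{v_1,\dots,v_t\}\in\Hyp$, and is the constant $1$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Write $W=z_{\tau(1)}^{\sigma_1}\cdots z_{\tau(L)}^{\sigma_L}$, with $\tau(s)\in[t]$ and $\sigma_s=\pm1$, and read the positions $s$ modulo $L$.
Let $g_1,\dots,g_m$ be the maps of Lemma~\ref{lem:word}.

Choose distinct $\lambda_1,\dots,\lambda_m\in\F$, and let $b_v=(1,\lambda_v,\dots,\lambda_v^{D-1})\in\F^D$. Any $D$ or fewer of these vectors are linearly independent.
Let $B=(\F^D)^{\otimes t}$, and define its subspaces
\[
B_v=\F^D\otimes\cdots\otimes\F b_v\otimes\cdots\otimes\F^D,
\]
where $\F b_v$ is in position $\chi(v)$. Thus $\dim B_v=D^{t-1}$. We let $g_v$ act on $E\otimes B$ through the first factor.

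Let $Y$ be the direct sum of $L$ copies of $E\otimes B$, with inclusion maps $\iota_s$. Define
\begin{align*}
X_v&=\bigoplus_{s\,:\,\tau(s)=\chi(v)}E\otimes B_v,\\
\phi_v\big((x_{v,s})_s\big)&=\sum_{s\,:\,\tau(s)=\chi(v)}\Big(\iota_s(x_{v,s})-\iota_{s-1}\big(g_v^{\sigma_s}x_{v,s}\big)\Big).
\end{align*}

Fix $S$ with $|S|\le D$. For each color $i$, extend $\{b_v: v\in S,\ \chi(v)=i\}$ to a basis of the $i$th factor $\F^D$, and form the product basis of $B$.
For $v\in S$, the space $B_v$ is spanned by the basis tensors whose factor in position $\chi(v)$ is $b_v$.
Since the maps $\phi_v$ act trivially on $B$, the equation $\sum_{v\in S}\phi_v(x_v)=0$ splits into one system for each basis tensor, and different systems have disjoint sets of unknowns.

Fix a basis tensor. For each color $i$ there is at most one $v\in S$ of color $i$ such that the $i$th factor of this tensor is $b_v$. If there is one, call it $v_i$ and say that $i$ is \textit{present}.
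The system has an unknown $\xi_s\in E$ for each position $s$ at which $\tau(s)$ is present, namely the coefficient of our basis tensor in $x_{v_{\tau(s)},s}$. Put $\xi_s=0$ at the other positions.
The component in the $(s-1)$st copy of $E\otimes B$ gives
\begin{equation}\label{eq:cycle}
\xi_{s-1}=
\begin{cases}
g_{v_{\tau(s)}}^{\sigma_s}\,\xi_s&\text{if $\tau(s)$ is present,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose some color is not present. It occurs in $W$, so some $\xi_s$ is zero. Following \eqref{eq:cycle} backwards around the cycle shows that all $\xi_s$ are zero.

Suppose every color is present. Then $T=\{v_1,\dots,v_t\}$ is a rainbow subset of $S$, and each rainbow subset arises from exactly one basis tensor.
By \eqref{eq:cycle}, a solution is determined by $\xi_L$, which is subject only to
\[
\xi_L=\xi_0=W(g_{v_1},\dots,g_{v_t})\,\xi_L .
\]
By Lemma~\ref{lem:word}, the solution space has dimension $\dim E$ if $T\in\Hyp$, and is zero otherwise because $\omega\ne1$.
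These solutions involve only the files in $T$. This proves (a) and (b).

Each letter occurs at most $2^{t-1}$ times in $W$, so $\dim X_v\le(2D)^{t-1}\dim E$.
To obtain equality, add coordinates to each $X_v$ and map them injectively into a new direct summand of $Y$ reserved for $v$. This creates no new dependencies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
For each $t\in\{2,\dots,\alpha\}$, apply Lemma~\ref{lem:block} to the members of $\Hyp$ of size $t$, once for each of the $t^m$ colorings, and take the direct sum of the resulting maps.
Each file then has dimension $k_t=t^m(2D)^{t-1}\dim E$.
A given $t$-set is rainbow for $t!\,t^{m-t}$ colorings, so each $T\in\Hyp$ of size $t$ contained in $S$ contributes
\[
t!\,t^{m-t}\dim E=(\alpha-1)\,\mu_t\,k_t
\]
to $\dim\Dep(S)$.
Let $k=(\alpha-1)k_2\cdots k_\alpha$, and take the direct sum, over all $t$, of $k/((\alpha-1)k_t)$ copies of the construction for $t$.
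Each file now has dimension $k$. Dependency spaces add under direct sums, so (a) and (b) follow.
\end{proof}

\subsection{Proofs of Lemmas in Section~\ref{sec:random}}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
For distinct files $j_1,\dots,j_t$, a random receiver demands $j_t$ and lacks $j_1,\dots,j_{t-1}$ with probability at most $\frac1m\left(\frac{d}{m-1}\right)^{t-1}$.
The receivers associated with the positions of an acyclic ordering demand different files, so they are distinct.
Considering only the last $w$ positions, an acyclic set of size $s$ therefore exists with probability at most
\begin{equation}\label{eq:first}
m^s\prod_{t=s-w+1}^{s}\frac Km\left(\frac d{m-1}\right)^{t-1}\qquad(1\le w\le s).
\end{equation}

(c) For $w=s=\alpha+1$, the bound \eqref{eq:first} equals $\left(K\,(d/(m-1))^{\alpha/2}\right)^{\alpha+1}$, which tends to $0$.

(a) Let $s=d+1$ and $\gamma(w)=s-(w-1)/2-s/w$, so that $\gamma_d=\max_w\gamma(w)$ and
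\begin{equation}\label{eq:suffix}
m^s\prod_{t=s-w+1}^{s}\frac K{m^t}=\left(\frac K{m^{\gamma(w)}}\right)^w .
\end{equation}
For the maximizing $w$, the bound \eqref{eq:first} is $O\left((K/m^{\gamma_d})^w\right)$, which tends to $0$.

(b) Again let $s=d+1$, and for $0\le t\le s$ define
\[
M_t=m^t\prod_{i=1}^t\min(1,K/m^i).
\]
The factors $K/m^i$ that are less than $1$ form a final segment, so $M_s$ equals either $m^s$ or one of the quantities in \eqref{eq:suffix}. Hence $M_s\to\infty$.
The ratios $M_t/M_{t-1}$ are non-increasing and $M_0=1$, so $M_t\ge M_s^{t/s}\to\infty$ for each $t\ge1$.

Take $s$ disjoint batches of $K'=\lfloor K/s\rfloor$ receivers.
For each receiver $(j,I)$ in batch $t$, choose a uniformly random $(t-1)$-subset $C$ of $I$.
The pairs $(C,j)$ are independent and uniform over a set of size $N_t=\binom m{t-1}(m-t+1)=\Theta(m^t)$.
Let $\mathcal{C}_0=\{\emptyset\}$, and let $\mathcal{C}_t$ consist of the sets $C\cup\{j\}$ for which $(C,j)$ occurs in batch $t$ and $C\in\mathcal{C}_{t-1}$.
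All of these sets are acyclic.

We show by induction that $|\mathcal{C}_t|=\Omega(M_t)$ with high probability.
Condition on the earlier batches, with $|\mathcal{C}_{t-1}|=\Omega(M_{t-1})$.
Let $U$ be the number of distinct pairs $(C,j)$ with $C\in\mathcal{C}_{t-1}$ that occur in batch $t$. Then
\[
\E[U]=|\mathcal{C}_{t-1}|\,(m-t+1)\left(1-(1-1/N_t)^{K'}\right)=\Omega(M_t).
\]
The events that two different pairs occur are negatively correlated, so the variance of $U$ is at most $\E[U]$.
By Chebyshev's inequality, $U\ge\E[U]/2$ with high probability.
Each $t$-set arises from at most $t$ pairs, so $|\mathcal{C}_t|\ge U/t$. This completes the induction, and in particular $\mathcal{C}_s\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Join each receiver to the $d+1$ files it lacks. The expected number of cycles in this bipartite graph is at most $\sum_{t\ge2}\left(Kd(d+1)/(m-1)\right)^t$, which tends to $0$.
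Suppose the graph is a forest, and contract each receiver into the file it demands. The result is a forest on $[m]$ in which $j$ is adjacent to all of $I$, for every receiver $(j,I)$.
Color this forest properly with two colors, and broadcast the sum of the files of each color.
Each receiver knows all other files that have the color of its demand.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We use the following result \cite[Theorem~2.1]{Nel}.
Let $f_1,\dots,f_N$ be integer polynomials in $V$ variables, with degrees at most $n$ and coefficients of absolute value at most $1$. If the integer $\Lambda$ satisfies
\begin{equation}\label{eq:nelson}
\Lambda>\binom{Nn+V}{V}\Big(\log_2(3\Lambda)+Nn\log_2(eN)\Big),
\end{equation}
then at most $\Lambda$ sets have the form $\{i:f_i(u)\ne0\}$, where $u$ ranges over all points over all fields.

We may assume that $n=\lfloor(1-\delta)(d+1)k\rfloor\ge1$. Since $n\le mk$, we may also enlarge the row space of the encoder so that it is an $n\times mk$ matrix of rank $n$.
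The ranks of all sets of columns of such a matrix are determined by which of its $N=\binom{mk}{n}$ maximal minors are nonzero.
These minors are polynomials of degree $n$, with coefficients $\pm1$, in $V=nmk$ variables.

Put $J=(mk)^{2n}\ge9$ and $\Lambda=J^{V+3}$. Then $Nn+1\le J$ and $3\le V\le J$.
The binomial coefficient in \eqref{eq:nelson} is at most $(Nn+1)^V\le J^V$, and each of the two terms in parentheses is at most $J^2$. So \eqref{eq:nelson} holds.
The number of rank functions, over all fields together, is therefore at most $\Lambda$, and
\[
\ln\Lambda\le4Vn\ln(mk)\le4(d+1)^2k^3m\ln(mk).
\]

Fix one rank function, and let $\rho(S)$ be the rank of the columns that belong to the files in $S$.
A receiver $(j,I)$ can decode only if $\rho(I\cup\{j\})-\rho(I)=k$.
Let $v_1,\dots,v_{d+1}$ be a uniformly random sequence of distinct files, and let
\[
\kappa_t=\rho(\{v_1,\dots,v_t\})-\rho(\{v_1,\dots,v_{t-1}\}).
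\]
By submodularity and symmetry, $\E[\kappa_t]$ is non-increasing in $t$. Since $\sum_t\kappa_t\le n$, we get $\E[\kappa_{d+1}]\le(1-\delta)k$.
By Markov's inequality, a random receiver can decode with probability at most $1-\delta$, and all $K$ receivers can decode with probability at most $e^{-\delta K}$.
A union bound over the rank functions finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
For $Z\subseteq[m]$, let $p_Z$ be the fraction of the $K$ receivers with $I\cup\{j\}\subseteq Z$, let $p'_Z$ be the fraction with $I\subseteq Z$, and let $u_Z=|Z|/m$.
Comparison with sampling with replacement gives $\E[p_Z]\ge u_Z^{d+1}-(d+1)^2/m$ and $\E[p'_Z]\le u_Z^d$.
By Hoeffding's inequality and a union bound, with probability at least $1-2^{m+1}e^{-2m}$ we have
\[
p_Z\ge\E[p_Z]-\sqrt{m/K}\qquad\text{and}\qquad p'_Z\le\E[p'_Z]+\sqrt{m/K}
\]
for all $Z$. Assume this event. Then, for all $Z$ and all $Q\ge2$,
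\begin{equation}\label{eq:empirical}
p_Z-p'_Z/Q\ \ge\ u_Z^d\,(u_Z-1/Q)-\eta .
\end{equation}

Let $f$ be a $(k,n)$ broadcast code over $\A$, put $Q=|\A|^k$, and identify $\A^k$ with $\Z_Q$.
For $y\in\A^n$, let $1_y$ be the indicator function of $f^{-1}(y)$ on $\Z_Q^m$. Define
\[
\nu(\xi)=\sum_y\left|\E_x\left[1_y(x)\,e^{-2\pi i\langle\xi,x\rangle/Q}\right]\right|^2\qquad(\xi\in\Z_Q^m),
\]
where $x$ is uniform. By Parseval's identity, $\nu$ is a probability distribution, and by the Cauchy--Schwarz inequality, $\nu(0)\ge|\A|^{-n}$.

Let $Z$ be the set of zero coordinates of a random $\xi$ with distribution $\nu$.
For $S\subseteq[m]$, let $x^S$ be obtained from $x$ by resampling the coordinates in $S$ uniformly.
Averaging over these coordinates retains exactly the Fourier coefficients at the $\xi$ that vanish on $S$, so
\[
\Pr[S\subseteq Z]=\Pr[f(x)=f(x^S)].
\]
For a receiver $(j,I)$, the equality $f(x)=f(x^{I\cup\{j\}})$ forces the two inputs to agree at $j$. They agree at $j$ with probability $1/Q$, and given this, the pair has the distribution of $(x,x^I)$. Thus
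\[
\Pr[I\cup\{j\}\subseteq Z]=\Pr[I\subseteq Z]/Q .
\]
Averaging over the receivers gives $\E_\nu[p_Z-p'_Z/Q]=0$. By \eqref{eq:empirical},
\[
\E_\nu\left[u_Z^d(u_Z-1/Q)\right]\le\eta .
\]
On $[0,1]$, the function $u^d(u-1/Q)$ is at least $-Q^{-(d+1)}/4$, since $z^d(1-z)\le1/4$ for $z\in[0,1]$.
At $u=1$, which corresponds to $\xi=0$, it is at least $1/2$. Consequently, if $\eta\le Q^{-(d+1)}/4$, then
\[
\frac{|\A|^{-n}}2\le\frac{\nu(0)}2\le\frac{Q^{-(d+1)}}4+\eta\le\frac{Q^{-(d+1)}}2 .
\]
This gives $n\ge(d+1)k$.
\end{proof}

\end{document}
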